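\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical waves with Kelvin-Voigt damping]{The energy-critical wave equation with localized Kelvin-Voigt damping: global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing quintic wave equation with localized Kelvin-Voigt damping is globally well posed in the energy space of a smooth bounded domain of $\R^3$, for data of any size. The damping coefficient is only required to have a Lipschitz square root (see~\cite{As} for uniqueness up to cubic growth and~\cite{CDC} for a conditional approach to the quintic case). The usual Strichartz estimates fail for this equation, and we prove a substitute for them.
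\end{abstract}

\maketitle

\section{Introduction}

This article deals with the Cauchy problem for energy-critical waves with a Kelvin-Voigt damping which is allowed to vanish. Let $\Omega\subset\R^3$ be a smooth bounded domain. The equation, for real valued $u$, reads
\begin{equation}\label{NL}
\left\{\begin{aligned}
&(\partial_t^2-\Delta)u-\dv(a(x)\nabla\partial_tu)+u^5=0,\qquad u|_{\partial\Omega}=0,\\
&(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\cH=H^1_0(\Omega)\times L^2(\Omega),
\end{aligned}\right.
\end{equation}
where $a\geq0$. Its linear part defines a contraction semigroup $e^{t\mathcal A}$ on $\cH$, with $\mathcal A(u,v)=(v,\dv(\nabla u+a\nabla v))$. The energy
$$E(t)=\int_\Omega\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac16u^6\Big)dx$$
formally obeys
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega a|\nabla\partial_tu|^2=E(0).
\end{equation}
Global well-posedness is known in two extreme cases. For $a=0$ it rests on dispersion, see~\cite{Gr,ShSt} for $\R^3$ and~\cite{BLP,BSS} for domains. For a positive constant $a$ it rests on parabolic smoothing~\cite{CaCh,PaSq}. For localized damping, global weak solutions are constructed in~\cite{As}, with uniqueness when the nonlinearity is at most cubic. The quintic problem is studied in classical Strichartz spaces in~\cite{CDC}, where global continuation is left conditional on a conjecture about the energy dissipated in shrinking backward cones. We solve the global problem unconditionally, assuming only that
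\begin{equation}\label{Hyp}
a=\beta^2,\qquad \beta\geq0\text{ Lipschitz on }\overline\Omega.
\end{equation}
For $a\in C^1$ this is the condition $|\nabla a|\leq Ca^{1/2}$ of Burq and Sun~\cite{BuSu}. Nothing is assumed on the set where $a$ vanishes.

Given a time interval $I$, we write $L^pL^q=L^p(I;L^q)$ and introduce the sum spaces
$$X(I)=L^5L^{10}+\beta^{1/5}L^{10}L^6,\qquad N(I)=L^1L^2+\beta L^2L^{6/5}.$$
Thus $\|u\|_X$ is the infimum of $\|f_1\|_{L^5L^{10}}+\|f_2\|_{L^{10}L^6}$ over all decompositions $u=f_1+\beta^{1/5}f_2$, and similarly for $N$. By a \emph{solution} we mean a distributional solution such that $(u,\partial_tu)$ is continuous in $\cH$ and $\beta\partial_tu\in L^2H^1$ on compact time intervals.

\begin{theo}\label{thm1}
Assume~\eqref{Hyp}. For every $(u_0,u_1)\in\cH$, the problem~\eqref{NL} has a unique solution on $[0,\infty)$ which belongs to $X([0,T])$ for all $T>0$. It satisfies~\eqref{energy}, and the map from the data to the solution is locally Lipschitz from $\cH$ to $C([0,T];\cH)\cap X([0,T])$.
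\end{theo}

The local theory comes from an estimate for the linear equation
\begin{equation}\label{L}
(\partial_t^2-\Delta)u-\dv(a\nabla\partial_tu)=F,\qquad u|_{\partial\Omega}=0,\qquad(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}

\begin{theo}\label{thm2}
Assume~\eqref{Hyp} and let $T_0>0$. There is $C$ such that, for $I=[0,T]$ with $T\leq T_0$, the solution of~\eqref{L} satisfies
$$\|(u,\partial_tu)\|_{L^\infty(I;\cH)}+\|u\|_{X(I)}\leq C\big(\|(u_0,u_1)\|_{\cH}+\|F\|_{N(I)}\big).$$
\end{theo}

We take from~\cite{BuSu} the following way of handling the damping, devised there for linear decay estimates. Frequencies below and above $1/a(x)$ are separated. The damping term is never estimated alone: it is paired with a test function, and one factor $a^{1/2}$ is moved onto that function at the price of a Lipschitz commutator.

In Section~\ref{sec2} we reduce Theorem~\ref{thm1} to Theorem~\ref{thm2} and to the exclusion of blow-up. In Section~\ref{sec3} we split $u$ into a wave part $w$ and an overdamped part, and show that $a^{1/2}\nabla^2w$ is square integrable, even for the nonlinear equation. This is what allows $w$ to serve as a test function. Sections~\ref{sec4} and~\ref{sec5} prove Theorem~\ref{thm2}. Since the damping can only enter through pairings, we replace parametrices by a bilinear virial identity in the spirit of~\cite{PlVe,IfTa}. The angular decomposition is that of~\cite{TVV}, and related decompositions are used for rough metrics in~\cite{BSS,KST}. In Section~\ref{sec6} we exclude concentration by applying to $w$ a variant of the Morawetz argument of~\cite{Gr,ShSt}.

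\begin{rema}
The second summand of $X$ cannot be omitted. If a solution of~\eqref{NL}, or of~\eqref{L} with $F=0$, lies in $L^5((0,T);L^{10})$ for some $T>0$, then $au_0\in L^{10}$. When $a\not\equiv0$ this holds only for a meagre set of $u_0\in H^1_0$. The same obstruction applies to $L^4L^{12}$, since $L^4L^{12}\cap L^\infty L^6\subset L^5L^{10}$.
\end{rema}
\begin{proof}
In both cases~\eqref{L} holds with $F\in L^1L^2$. Put $U=\int_0^tu$ and $y=U+a(u(t)-u_0)\in H^1_0$. Integrating the equation in time gives
$$\Delta y=\partial_tu(t)-u_1-\int_0^tF+\dv\big((u(t)-u_0)\nabla a\big)\in W^{-1,6}.$$
Hence $y\in W^{1,6}\subset L^\infty$. For $t$ such that $u(t)\in L^{10}$ we get $au_0=U+au(t)-y\in L^{10}$.
\end{proof}

\begin{rema}\label{decay}
Suppose that $\|e^{t\mathcal A}\|\leq Ce^{-ct}$ with $c>0$, which is proved in~\cite{BuSu} for $a\in C^1$ satisfying~\eqref{Hyp} and the geometric control condition. Then solutions of~\eqref{NL} with small energy decay exponentially (see Section~\ref{sec2}). We do not address the decay of large solutions, nor uniqueness outside $X$.
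\end{rema}

\section{Contradiction argument}\label{sec2}

We remove the boundary as in~\cite{BSS}. Let $M$ be the double of $\overline\Omega$, with the smooth structure given by boundary normal coordinates. The doubled metric $g$ and the even extension of $\beta$ are Lipschitz. Odd extension identifies solutions in $\Omega$ with odd solutions on $M$, and uniqueness on $M$ forces solutions with odd data to be odd. So it suffices to prove both theorems on $M$, with $\cH=H^1(M)\times L^2(M)$.

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and pairing. Constants may depend on $g$, $\beta$ and an upper bound $T_0$ for $|I|$. Lipschitz functions multiply $H^{-1}$, so $\beta\nabla v$ and $a\Delta w$ make sense for $v\in L^2$ and $w\in H^1$. Moreover $\beta\nabla v\in L^2$ if and only if $\beta v\in H^1$. Define $Y(I)$ by the norm
$$\|v\|_Y=\|v\|_{L^\infty L^2}+\|\beta v\|_{L^2H^1}.$$
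Since $H^1\subset L^6$, we have
\begin{equation}\label{dual}
\int_I\!\int_M|Fv|\leq C\|F\|_N\|v\|_Y.
\end{equation}

\begin{lemma}\label{lin}
For $(u_0,u_1)\in\cH$ and $F\in N(I)$, the problem~\eqref{L} has a unique solution. It satisfies the energy identity, and
$$\cE(u):=\|u\|_{L^\infty H^1}+\|\partial_tu\|_Y\leq C\big(\|(u_0,u_1)\|_\cH+\|F\|_N\big).$$
It is the limit, for the norm $\cE$, of solutions $u_n\in C^1(I;H^1)\cap C^2(I;L^2)$ whose sources $F_n$ tend to $F$ in $N$.
\end{lemma}
\begin{proof}
For data in $D(\mathcal A)$ and $F\in C^1(I;L^2)$, semigroup theory gives a solution with the regularity stated for $u_n$. We multiply by $\partial_tu$, use~\eqref{dual} and conclude by density. For uniqueness, apply the energy identity to $\int_0^tu$, where $u$ has zero data and source.
\end{proof}

The spaces $X$ and $N$ are Banach lattices, and their definition gives $\||f|^5\|_N\leq C\|f\|_X^5$. From $|f||h|^4\leq|f|^5+|h|^5$ and homogeneity we deduce
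\begin{equation}\label{quintic}
\|u^5-\tilde u^5\|_N\leq C(\|u\|_X+\|\tilde u\|_X)^4\|u-\tilde u\|_X.
\end{equation}

Admit Theorem~\ref{thm2} for the moment. Its proof will not use the rest of this section. The $X(I)$ norm of a fixed function tends to $0$ with $|I|$, so~\eqref{quintic} and the contraction principle give a local solution of~\eqref{NL}. The same estimates, on finitely many intervals where the $X$ norms are small, give uniqueness and locally Lipschitz dependence on the data. By~\eqref{dual}, $u^5\partial_tu$ is integrable, and~\eqref{energy} follows from Lemma~\ref{lin}.

For small data $U_0$ the contraction works on any fixed $[0,T]$, and $\|u\|_X\leq C\|U_0\|_\cH$. If $\|e^{T\mathcal A}\|\leq\frac14$ on $\Omega$, we get $\|(u,\partial_tu)(T)\|_\cH\leq\frac14\|U_0\|_\cH+C\|U_0\|_\cH^5\leq\frac12\|U_0\|_\cH$. Iteration proves Remark~\ref{decay}.

Finally, if $u\in X([0,T))$ with $T<\infty$, then $u^5\in N([0,T])$. By Lemma~\ref{lin} the solution has a limit in $\cH$ at $T$ and can be continued. So if Theorem~\ref{thm1} is false, there is a solution $u$ on a bounded interval $[0,T)$ with
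\begin{equation}\label{blow}
u\in X([0,T'])\text{ for all }T'<T,\qquad u\notin X([0,T)).
\end{equation}
We shall show that this is impossible.

\section{A priori estimates}\label{sec3}

Fix $\delta\in(0,1]$ with $\delta\|\nabla a\|_{L^\infty}\leq\frac12$. The wave part of $u$ is defined by $w-\delta^2a^2\Delta w=u$. This plays the role of the cutoff $\chi(a/h)$ of~\cite{BuSu}, for all frequencies $1/h$ at once.

\begin{prop}\label{split}
Let $u$ solve~\eqref{L} with $F\in N(I)$. There is a unique pair $w\in C(I;H^1)$, $q\in Y(I)$ such that $\beta\nabla w\in L^2H^1$ and
\begin{equation}\label{wq}
u=w+\delta aq,\qquad q=-\delta a\Delta w.
\end{equation}
Moreover $\partial_t(u-w)=\beta r$ for some $r\in L^2L^2$, and for some $c>0$,
\begin{gather}
\|w\|_{L^\infty H^1}+\|q\|_{L^\infty L^2}+\|r\|_{L^2L^2}\leq C\cE(u),\label{s1}\\
c\big(\|\beta\nabla w\|_{L^2H^1}^2+\|\beta q\|_{L^2H^1}^2\big)\leq C\cE(u)^2+\int_I\la F,q\ra\,dt.\label{s2}
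\end{gather}
\end{prop}

\begin{proof}
If~\eqref{wq} holds with $u=0$, then $\|\nabla w\|^2=\delta\la\beta\Delta w,\beta q\ra=-\|q\|^2$ for almost every $t$. So $q=w=0$, which proves uniqueness.

For existence, let $0<\eps\leq1$, $\alpha=\delta(a+\eps)$ and $b=\alpha^{1/2}$. Then $|\nabla\alpha|\leq\frac12$ and $|\nabla b|\leq C$ uniformly in $\eps$. For $f\in L^2$, let $w=\Pi f\in H^2$ solve $w-\alpha^2\Delta w=f$, and let $q=Lf=-\alpha\Delta w$, so that $f=w+\alpha q$. The operator $L$ is bounded on $L^2$ and on $H^1$ for fixed $\eps$. Using the identity $\la\nabla(\phi^2h),\nabla h\ra=\|\nabla(\phi h)\|^2-\|h\nabla\phi\|^2$, we find for $f\in H^1$
\begin{align}
\la f,w\ra&=\|w\|^2+\|\nabla(\alpha w)\|^2-\|w\nabla\alpha\|^2\geq\tfrac34\|w\|^2,\label{i1}\\
\|\nabla f\|^2&=\|\nabla w\|^2+2\|q\|^2+\|\nabla(\alpha q)\|^2,\label{i2}\\
\la\nabla f,\nabla q\ra&=\|b\Delta w\|^2+\|\nabla(bq)\|^2-\|q\nabla b\|^2,\label{i3}\\
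\la f,q\ra&=\|\nabla(bw)\|^2-\|w\nabla b\|^2+\|bq\|^2=\la\nabla(bf)+f\nabla b,b\nabla w\ra.\label{i4}
\end{align}
From~\eqref{i1} and~\eqref{i4} we get
\begin{equation}\label{i5}
|\la f,Lf\ra|+\|bLf\|^2\leq C\big(\|\nabla(bf)\|^2+\|f\|^2\big).
\end{equation}
We also have, uniformly in $\eps$,
\begin{equation}\label{i6}
\|b\nabla w\|_{H^1}\leq C\big(\|b\Delta w\|+\|w\|_{H^1}\big).
\end{equation}
Indeed, in a chart with cutoff $\chi$, multiply $\partial_i(g^{ij}\partial_jw)=\Delta w+O(|\nabla w|)$ by $\partial_k(\chi^2b^2\partial_kw)$ and exchange $\partial_i$ and $\partial_k$ by parts. Only one derivative falls on $g$ or $b$, and the resulting terms are $O(\|\nabla w\|\,\|\chi b\nabla^2w\|+\|\nabla w\|^2)$.

Take $u_n,F_n$ from Lemma~\ref{lin}, and choose $\eps_n\to0$ with $\eps_n\|\partial_tu_n\|^2_{L^2H^1}\to0$. With $\eps=\eps_n$, put $w_n=\Pi u_n$, $q_n=Lu_n$ and $r_n=bL\partial_tu_n$, so that $\partial_t(u_n-w_n)=br_n$. By~\eqref{i1}, \eqref{i2} and~\eqref{i5}, they satisfy~\eqref{s1} up to $o(1)$. Now multiply the equation of $u_n$ by $q_n$ and integrate. By~\eqref{i2} and~\eqref{i5},
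$$\Big|\int_I\la\partial_t^2u_n,q_n\ra\Big|\leq2\sup_I|\la\partial_tu_n,q_n\ra|+\int_I|\la\partial_tu_n,L\partial_tu_n\ra|\leq C\cE(u)^2+o(1).$$
In the damping term we give one factor $b$ to each side:
$$|\la a\nabla\partial_tu_n,\nabla q_n\ra|\leq\delta^{-1}\|b\nabla\partial_tu_n\|\big(\|\nabla(bq_n)\|+C\|q_n\|\big).$$
Together with~\eqref{i3}, this gives
$$\|b\Delta w_n\|_{L^2L^2}^2+\tfrac12\|\nabla(bq_n)\|_{L^2L^2}^2\leq C\cE(u)^2+\int_I\la F_n,q_n\ra\,dt+o(1).$$
By~\eqref{dual} the left side is bounded and $(q_n)$ is bounded in $Y$. We extract weak limits $w,q,r$. Since $b\to\sqrt\delta\beta$ uniformly and $q_n=-\dv(\alpha\nabla w_n)+\delta\nabla a\cdot\nabla w_n$, we obtain~\eqref{wq}, and~\eqref{s1} after multiplying $r$ by $\sqrt\delta$. Since $F_n\to F$ strongly in $N$, we obtain~\eqref{s2} from~\eqref{i6}. Finally $\Pi$ is bounded on $H^1$ uniformly in $\eps$. So the $w_n$ are equicontinuous in $H^1$, and $w\in C(I;H^1)$.
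\end{proof}

We take $r=0$ where $\beta=0$, so that $r$ is unique too. With $v=\partial_tu$, the equation~\eqref{L} becomes
\begin{equation}\label{sys}
\partial_tw=v-\beta r,\qquad\partial_tv-\Delta w=F+\dv(\beta G),
\end{equation}
where $G=\beta\nabla v+\delta\nabla(\beta q)+\delta q\nabla\beta\in L^2L^2$. The overdamped part $z=u-w=\delta aq$ satisfies $|z|\leq\beta^{1/5}|z|^{4/5}|\beta q|^{1/5}$. Hence
\begin{equation}\label{zX}
\|u-w\|_X\leq C\|u-w\|_{L^\infty H^1}^{4/5}\|\beta q\|_{L^2H^1}^{1/5}.
\end{equation}

For the nonlinear equation, the last term of~\eqref{s2} has essentially the right sign. The next bounds therefore involve no Strichartz norm.

\begin{coro}\label{apriori}
Let $u$ be as in~\eqref{blow}. On the whole interval $[0,T)$ we have $w\in L^\infty H^1$, $v,q\in Y$, $\beta\nabla w\in L^2H^1$, $r,G\in L^2L^2$ and $u-w\in X$. Moreover~\eqref{sys} holds with
$$F=-w^5+\beta f,\qquad f\in L^2([0,T);L^{6/5}).$$
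\end{coro}
\begin{proof}
Apply Proposition~\ref{split} on $[0,T']$ with $F=-u^5$. By uniqueness the splittings agree for different $T'$, and by~\eqref{energy}, $\cE(u)$ is bounded independently of $T'$. H\"older's inequality and $W^{1,6/5}\subset L^2$ give
\begin{equation}\label{w5}
\|\beta w^5\|\leq C\|\beta w^5\|_{W^{1,6/5}}\leq C\|w\|_{L^6}^4\big(\|\beta\nabla w\|_{L^6}+\|w\|_{L^6}\big).
\end{equation}
Since $u-w=\delta aq$ has the sign of $q$, we have $(u^5-w^5)q\geq0$. Integrating by parts, as~\eqref{w5} allows, we get
$$-\la u^5,q\ra\leq\delta\la aw^5,\Delta w\ra=-\delta\int\big(5aw^4|\nabla w|^2+2w^5\nabla\beta\cdot\beta\nabla w\big)\leq C\|w\|_{L^6}^5\|\beta\nabla w\|_{L^6}.$$
The time integral of the right side is absorbed in~\eqref{s2}, and all the bounds follow. Finally $|u^5-w^5|\leq C\beta|\beta q|(u^4+w^4)$, and $|\beta q|(u^4+w^4)\in L^2L^{6/5}$.
\end{proof}

\section{Half waves, angular decomposition}\label{sec4}

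The source $\dv(\beta G)$ in~\eqref{sys} is one derivative too rough for the usual Strichartz estimates. We show that this is compensated when the solution has one more derivative with the weight $\beta$.

\begin{prop}\label{stri}
If $(w,v)$ solves~\eqref{sys} on $I$, then $\|w\|_{L^4L^{12}}\leq CA$, where
$$A=\|w\|_{L^\infty H^1}+\|\beta\nabla w\|_{L^2H^1}+\|v\|_Y+\|r\|_{L^2L^2}+\|G\|_{L^2L^2}+\|F\|_N.$$
\end{prop}

Theorem~\ref{thm2} follows. Indeed, Lemma~\ref{lin}, Proposition~\ref{split} and~\eqref{dual} bound $A+\|q\|_Y$ by $C(\|(u_0,u_1)\|_\cH+\|F\|_N)$. It remains to use~\eqref{zX} and
\begin{equation}\label{interp}
\|w\|_{L^{10}}^5\leq\|w\|_{L^6}\|w\|_{L^{12}}^4.
\end{equation}

\subsection{Reduction to half waves}
We multiply $(w,v)$ by a cutoff supported in a small chart and extend the coefficients to $\R^3$. We may then assume that $\beta,g^{ij}\in W^{1,\infty}(\R^3)$ and that $|g^{ij}-\delta^{ij}|$ is as small as we wish. The errors are bounded by $CA$ in $L^1L^2$. A function $f\in L^2L^{6/5}$ can be written as $\partial_if^i$ with $f^i\in L^2L^2$, and $\beta f=\partial_i(\beta f^i)-f^i\partial_i\beta$. So we are reduced to
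$$\partial_tw=v-\beta r,\qquad\partial_tv-\partial_i(g^{ij}\partial_jw)=F+\partial_i(\beta G^i),\qquad\|F\|_{L^1L^2}+\|G\|_{L^2L^2}\leq CA.$$
Let $p(x,\xi)=(g^{ij}\xi_i\xi_j)^{1/2}$. Expanding in real spherical harmonics, we write
\begin{equation}\label{exp}
p(x,\xi)=\sum_nc_n(x)p_n(\xi),
\end{equation}
with $c_n$ real and $p_n$ real and homogeneous of degree one. The norms $\|c_n\|_{W^{1,\infty}}$ decay rapidly, while each $C^k(\mathbb S^2)$ norm of $p_n$ grows polynomially. The symbols $p^2$ and $p^{-1}$ have similar expansions. Thus Lemma~\ref{comm} can be applied term by term.

\begin{prop}\label{dyadic}
Let $\lambda\geq1$. Suppose that $V(t)$ has Fourier support in $\{\lambda/4\leq|\xi|\leq4\lambda\}$ and that $\partial_tV+ip(x,D)V=F+\lambda\beta G$. Then $\|V\|_{L^4L^{12}}\leq C\lambda A_V$, where
$$A_V=|I|^{-1/2}\|V\|_{L^2L^2}+\|\lambda\beta V\|_{L^2L^2}+\|F\|_{L^1L^2}+\|G\|_{L^2L^2}.$$
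\end{prop}

\begin{proof}[Proof of Proposition~\ref{stri}, assuming Proposition~\ref{dyadic}]
Let $S_\lambda$, $\lambda=2^j\geq1$, be real radial Littlewood-Paley multipliers supported in $\lambda/2\leq|\xi|\leq2\lambda$. Let $\tilde S_\lambda$ be similar, equal to $1$ on that set and supported in $\lambda/4\leq|\xi|\leq4\lambda$. Put $w_\lambda=S_\lambda w$, $v_\lambda=S_\lambda v$ and
$$R=\tilde S_\lambda\,p^{-1}(x,D)\tilde S_\lambda,\qquad V_\lambda=\lambda(w_\lambda+iRv_\lambda).$$
The operator $R$ is real, so $\operatorname{Re}V_\lambda=\lambda w_\lambda$. We compute
\begin{multline*}
\partial_tV_\lambda+ip(x,D)V_\lambda=\lambda\big(v_\lambda-p(x,D)Rv_\lambda\big)+i\lambda\big(p(x,D)-Rp^2(x,D)\big)w_\lambda\\
-\beta\lambda S_\lambda r-[\lambda S_\lambda,\beta]r+i\lambda R\big(S_\lambda F+[S_\lambda\partial_i,g^{ij}]\partial_jw+[S_\lambda\partial_i,\beta]G^i+\beta S_\lambda\partial_iG^i\big).
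\end{multline*}
By Lemma~\ref{comm}(1), the first two terms on the right are $O(\|v_\lambda\|+\lambda\|w_\lambda\|)$ in $L^2$, and $\lambda R$ and $[\lambda R,\lambda\beta]$ are uniformly bounded on $L^2$. By Lemma~\ref{comm}(2), the three commutator terms are square summable in $\lambda$. So the right side is $F_\lambda+\lambda\beta G_\lambda$, with $G_\lambda=-S_\lambda r+iRS_\lambda\partial_iG^i$, and Minkowski's inequality gives
$$\sum_\lambda\big(\|F_\lambda\|_{L^1L^2}^2+\|G_\lambda\|_{L^2L^2}^2\big)\leq CA^2.$$
Next write $\lambda^2w_\lambda=T^j_\lambda\partial_jw$, with dyadic multipliers $T_\lambda^j$ of order one. Commuting $\beta$ with $T^j_\lambda$, $\lambda R$ and $\lambda S_\lambda$, we get in the same way
$$\sum_\lambda\|\lambda\beta V_\lambda\|^2\leq C\big(\|\beta\nabla w\|_{H^1}^2+\|\beta v\|_{H^1}^2+\|\nabla w\|^2+\|v\|^2\big).$$
Therefore $\sum_\lambda\|w_\lambda\|^2_{L^4L^{12}}\leq C\sum_\lambda A_{V_\lambda}^2\leq CA^2$. We conclude by the Littlewood-Paley inequality, and by Bernstein's inequality for the low frequencies.
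\end{proof}

\subsection{The mass in a sector}
From now on $V$ is as in Proposition~\ref{dyadic}, with $A_V=1$. By~\eqref{exp} and Lemma~\ref{comm}(1),
$$\Big|\frac d{dt}\|V\|^2\Big|\leq C\big(\|V\|^2+\|F\|\|V\|+\|G\|\|\lambda\beta V\|\big).$$
Integrating from a time where $\|V\|$ is minimal, we get $\|V\|_{L^\infty L^2}\leq C$.

Fix a small angle $\theta\geq\lambda^{-1/3}$, and let $\omega$ run over a maximal $\theta$-separated subset of $\mathbb S^2$. Write $\hat\xi=\xi/|\xi|$. We call a symbol $m$ \emph{adapted to $\omega$} if it is supported in $\{|\xi|\sim\lambda,\ |\hat\xi-\omega|\leq4\theta\}$ and
$$|(\omega\cdot\partial_\xi)^j\partial_\xi^\gamma m|\leq C_{j,\gamma}\lambda^{-j}(\lambda\theta)^{-|\gamma|}.$$
By integration by parts, as in~\cite{SSS}, the kernel of $m(D)$ is then bounded by a multiple of
$$k_\omega(y)=\lambda^3\theta^2\big(1+\lambda\theta|y|+\lambda|y\cdot\omega|\big)^{-20}.$$
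Choose real adapted symbols $\psi_\omega$, supported in $|\hat\xi-\omega|\leq2\theta$, whose sum is $1$ on the Fourier support of $V$. Choose real adapted symbols $\tilde\psi_\omega$ equal to $1$ on $\operatorname{supp}\psi_\omega$. Put $V_\omega=\psi_\omega(D)V$ and $\rho_\omega=|V_\omega|^2$. Then $\partial_tV_\omega+ip(x,D)V_\omega=H_\omega$, where
$$H_\omega=\psi_\omega(D)F+\lambda\beta\psi_\omega(D)G+[\psi_\omega(D),\lambda\beta]G+i[p(x,D),\psi_\omega(D)]V.$$

\begin{lemma}\label{defect}
Let $\mu_\omega(t)=\int|H_\omega||V_\omega|\,dx+\theta^{-1}\|V_\omega\|^2$. Then $\int_I\sum_\omega\mu_\omega\,dt\leq C\theta^{-1}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{comm}(1) at scale $\lambda\theta$, in square function form. The two commutators in $H_\omega$ have $\ell^2_\omega L^2$ norms $O(\theta^{-1}\|G\|)$ and $O(\theta^{-1}\|V\|)$. In the second term of $H_\omega$ we move $\lambda\beta$ onto $V_\omega$. Commuting it with $\psi_\omega(D)$ gives
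$$\Big(\sum_\omega\|\lambda\beta V_\omega\|^2\Big)^{1/2}\leq C\big(\|\lambda\beta V\|+\theta^{-1}\|V\|\big).$$
Hence $\sum_\omega\mu_\omega\leq C\big(\|F\|\|V\|+\|G\|\|\lambda\beta V\|+\theta^{-1}(\|G\|+\|V\|)\|V\|\big)$.
\end{proof}

\begin{lemma}\label{mass}
Let $\kappa_\omega(x)=\nabla_\xi p(x,\omega)$. For every real bounded Lipschitz function $\phi(x)$,
\begin{multline*}
\Big|\frac d{dt}\int\phi\rho_\omega-\int\kappa_\omega\cdot\nabla\phi\,\rho_\omega\Big|\\
\leq C\lambda\theta^2\iint k_\omega(y)|\phi(x)-\phi(x-y)|\rho_\omega(x)\,dx\,dy+C\|\phi\|_{L^\infty}\mu_\omega.
\end{multline*}
\end{lemma}
\begin{proof}
The function $p_n(\xi)-\nabla p_n(\omega)\cdot\xi$ is homogeneous of degree one and vanishes to second order on $\R_+\omega$. So its product $\ell_n$ with $\tilde\psi_\omega$ is $\lambda\theta^2$ times a real adapted symbol, with constants polynomial in $n$. We have
$$ip(x,D)V_\omega=\kappa_\omega\cdot\nabla V_\omega+i\sum_nc_n\ell_n(D)V_\omega.$$
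Since $\ell_n(D)$ is self-adjoint,
$$\frac d{dt}\int\phi\rho_\omega=\int\dv(\phi\kappa_\omega)\rho_\omega-i\sum_n\la[\phi c_n,\ell_n(D)]V_\omega,V_\omega\ra+2\operatorname{Re}\la H_\omega,\phi V_\omega\ra.$$
The kernel of the sum of commutators is bounded by
$$C\lambda\theta^2k_\omega(x-x')\big(|\phi(x)-\phi(x')|+\|\phi\|_{L^\infty}|x-x'|\big).$$
We conclude using $2|V_\omega(x)V_\omega(x')|\leq\rho_\omega(x)+\rho_\omega(x')$, the evenness of $k_\omega$ and $\int|y|k_\omega\leq C(\lambda\theta)^{-1}$.
\end{proof}

By Lemma~\ref{defect}, $I$ is the union of $O(\theta^{-1})$ intervals $J$ on which $\int_J\sum_\omega\mu_\omega\leq1$. For such an interval, with left endpoint $t_J$, put $m_\omega=\|V_\omega(t_J)\|^2+\int_J\mu_\omega$. Lemma~\ref{mass} with $\phi=1$ gives
\begin{equation}\label{mom}
\sup_J\|V_\omega\|^2\leq Cm_\omega,\qquad\sum_\omega m_\omega\leq C.
\end{equation}

\section{Bilinear estimate}\label{sec5}

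Write $\la z\ra=(1+|z|^2)^{1/2}$ and
$$\mathcal I_{\omega\omega'}(t)=\iint\la\lambda\theta(x-y)\ra^{-2}\rho_\omega(t,x)\rho_{\omega'}(t,y)\,dx\,dy.$$

\begin{prop}\label{virial}
There is $K_0$, independent of $\lambda$ and $\theta$, such that for $|\omega-\omega'|\geq K_0\theta$ and $J$ as above,
$$\int_J\mathcal I_{\omega\omega'}\,dt\leq C(\lambda\theta^2)^{-1}m_\omega m_{\omega'}.$$
\end{prop}
\begin{proof}
Let $\nu=(\omega-\omega')/|\omega-\omega'|$ and $Q(s)=\arctan(\lambda\theta s)$. Let $0\leq\sigma\leq1$ be smooth on $\R^3$, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. Set
$$\Phi(z)=Q(z\cdot\nu)\sigma(z/\theta),\qquad W(z)=Q'(z\cdot\nu)\sigma(z/\theta)\geq0.$$
Then $|\Phi|\leq2$ and $\nabla\Phi=W\nu+O(\theta^{-1})$. Since $Q'(s')\leq2\la\lambda\theta(s-s')\ra^2Q'(s)$, we also have
$$|\Phi(z)-\Phi(z-y)|\leq|y|\big(2\la\lambda\theta y\ra^2W(z)+C\theta^{-1}\big).$$
Consequently
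$$\lambda\theta^2\int(k_\omega+k_{\omega'})(y)\,|\Phi(z)-\Phi(z-y)|\,dy\leq C\theta W(z)+C.$$
Apply Lemma~\ref{mass} in each variable to $\mathcal J(t)=\iint\Phi(x-y)\rho_\omega(x)\rho_{\omega'}(y)\,dx\,dy$. We obtain
\begin{multline*}
\mathcal J'\geq\iint\big[(\kappa_\omega(x)-\kappa_{\omega'}(y))\cdot\nu-C\theta\big]W(x-y)\rho_\omega(x)\rho_{\omega'}(y)\,dx\,dy\\
-C\mu_\omega\|V_{\omega'}\|^2-C\mu_{\omega'}\|V_\omega\|^2.
\end{multline*}
As $g$ is close to the Euclidean metric, the map $\omega\mapsto\kappa_\omega(x)-\omega$ has Lipschitz constant at most $\frac12$. On the support of $W(x-y)$ we have $|x-y|\leq2\theta$, and $\kappa_{\omega'}$ is Lipschitz in $x$. So the bracket is at least $\frac12|\omega-\omega'|-C\theta$, which exceeds $\theta$ if $K_0$ is large. Integrating over $J$ and using~\eqref{mom}, we get
$$\theta\int_J\iint W(x-y)\rho_\omega(x)\rho_{\omega'}(y)\,dx\,dy\,dt\leq Cm_\omega m_{\omega'}.$$
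Distinguishing $|z|\leq\theta$ from $|z|>\theta$, we see that $\la\lambda\theta z\ra^{-2}\leq(\lambda\theta)^{-1}W(z)+(\lambda\theta^2)^{-2}$. The result follows, since $\lambda\theta^2\geq1$ and $\int_J\|V_\omega\|^2\leq m_\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dyadic}]
We must show that $\|V^2\|_{L^2L^6}\leq C\lambda^2$. Fix a power of two $K\geq2K_0+8$, and let $\theta_0\in[\lambda^{-1/3},2\lambda^{-1/3})$ be dyadic. We may assume $\theta_0\leq2/K$, since otherwise $\lambda$ is bounded and Bernstein's inequality suffices. With $\sigma_\theta(\xi,\eta)=\sigma((\hat\xi-\hat\eta)/(K\theta))$, we have the dyadic decomposition
$$1=\sigma_{\theta_0}+\sum_{\theta_0<\theta\leq2/K}(\sigma_\theta-\sigma_{\theta/2}).$$
Insert it in the Fourier representation of $V\cdot V$. In the term of scale $\theta$, split both factors into sectors of size $\theta$. This gives $V^2=\sum_\theta\sum_{\omega,\omega'}B^\theta_{\omega\omega'}$, where $|\omega-\omega'|\leq(2K+4)\theta$. In particular each $\omega$ has $O(1)$ partners $\omega'$. For $\theta>\theta_0$ we also have $|\omega-\omega'|\geq K_0\theta$.

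Each $B^\theta_{\omega\omega'}$ is a bilinear multiplier applied to $(V_\omega,V_{\omega'})$. After multiplication by $\tilde\psi_\omega(\xi)\tilde\psi_{\omega'}(\eta)$, its symbol is adapted to $\omega$ in $\xi$ and to $\omega'$ in $\eta$. So its kernel is $O(k_\omega(y)k_{\omega'}(y'))$, and by Cauchy-Schwarz,
$$|B^\theta_{\omega\omega'}|^2\leq C(k_\omega*\rho_\omega)(k_{\omega'}*\rho_{\omega'}).$$
Since $\|\la\lambda\theta\,\cdot\ra^2k_\omega\|_{L^6}\leq C(\lambda^3\theta^2)^{5/6}$, we have
$$\|k_\omega(\cdot-y)k_{\omega'}(\cdot-y')\|_{L^3}\leq C(\lambda^3\theta^2)^{5/3}\la\lambda\theta(y-y')\ra^{-2}.$$
Minkowski's inequality therefore gives
\begin{equation}\label{B6}
\|B^\theta_{\omega\omega'}(t)\|_{L^6}\leq C(\lambda^3\theta^2)^{5/6}\,\mathcal I_{\omega\omega'}(t)^{1/2}.
\end{equation}

For $\theta=\theta_0$ we use $\mathcal I_{\omega\omega'}\leq\|V_\omega\|^2\|V_{\omega'}\|^2$. The contribution of this scale is $O((\lambda^3\theta_0^2)^{5/6})=O(\lambda^{35/18})$.

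For $\theta>\theta_0$, we deduce from~\eqref{B6}, Proposition~\ref{virial} and~\eqref{mom} that
$$\sum_{\omega,\omega'}\|B^\theta_{\omega\omega'}\|_{L^2(J;L^6)}\leq C\lambda^2\theta^{2/3}\sum_{\omega,\omega'}(m_\omega m_{\omega'})^{1/2}\leq C\lambda^2\theta^{2/3}.$$
There are $O(\theta^{-1})$ intervals $J$, so this scale contributes $O(\lambda^2\theta^{1/6})$ in $L^2(I;L^6)$. The sum over dyadic $\theta$ converges.
\end{proof}

This completes the proof of Proposition~\ref{stri} and of Theorem~\ref{thm2}.

\section{Propagation near the blow-up time}\label{sec6}

Let $u$ be as in~\eqref{blow}, and let $w,v,q,r,G,f$ be as in Corollary~\ref{apriori}. Constants may now depend on the bounds of that corollary. By Proposition~\ref{stri} with $F=-u^5$, $w$ belongs to $L^4L^{12}$, hence to $L^5L^{10}$, on $[0,T']$ for all $T'<T$.

\begin{prop}[Non-concentration]\label{noncon}
For every $x_0\in M$,
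$$\lim_{\varrho\to0}\limsup_{t\to T}\int_{B(x_0,\varrho)}w(t)^6=0.$$
\end{prop}

Suppose first that $\beta(x_0)>0$. Then $\Delta w=-q/(\delta a)$ is bounded in $L^2$ near $x_0$, so $w$ is bounded in $H^2\subset L^\infty$ there and the result is clear. (That parabolic regularity should prevent concentration at such points is suggested in~\cite{CDC}.)

Suppose now that $\beta(x_0)=0$. Choose coordinates with $x_0=0$ and $g^{ij}(0)=\delta^{ij}$, so that
\begin{equation}\label{van}
\beta(x)+|g^{ij}(x)-\delta^{ij}|\leq C|x|.
\end{equation}
Until the end of the proof we use Lebesgue measure in this chart. The system reads
\begin{equation}\label{loc}
\partial_tw=v-\beta r,\qquad\partial_tv-\partial_i(g^{ij}\partial_jw)+w^5=\mathcal R:=h+\partial_i(\beta G^i)+\beta f,
\end{equation}
where $h\in L^2L^2$ collects the terms coming from the volume density. The function
$$\Lambda(t)=1+\|h\|^2+\|G\|^2+\|r\|^2+\|f\|_{L^{6/5}}^2+\|\beta v\|_{H^1}^2+\|\beta\nabla w\|_{H^1}^2$$
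is integrable on $(0,T)$. Moving $\beta$ onto the test function, we have for $\zeta$ supported in the chart
\begin{equation}\label{pair}
|\la\mathcal R,\zeta\ra|\leq C\Lambda^{1/2}\big(\|\zeta\|+\|\beta\nabla\zeta\|\big).
\end{equation}
Let $s=T-t$ be small. Let $\chi=\chi_0(x/s)$, where $0\leq\chi_0\leq1$ is smooth, equal to $1$ for $|x|\leq2$ and to $0$ for $|x|\geq3$. Put
$$e=\frac12v^2+\frac12g^{ij}\partial_iw\partial_jw+\frac16w^6,\qquad\mathcal M(t)=\int\chi v\,(x\cdot\nabla w+w),\qquad\mathcal D(t)=\int_{2s\leq|x|\leq3s}e.$$

\begin{lemma}
For Lipschitz $\phi(t,x)$ supported in the chart,
\begin{equation}\label{locen}
\frac d{dt}\int\phi e=\int\big(e\,\partial_t\phi-v\,g^{ij}\partial_i\phi\,\partial_jw\big)+O\big((\|\phi\|_{L^\infty}+\|\beta\nabla\phi\|_{L^\infty})\Lambda\big).
\end{equation}
Moreover
\begin{equation}\label{mor}
\mathcal M'=-\int\chi\Big(e+\frac13w^6\Big)+O\big(s\Lambda+\mathcal D^{2/3}\big).
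\end{equation}
\end{lemma}
\begin{proof}
The remainder in~\eqref{locen} is
$$\la\mathcal R,\phi v\ra+\int\beta r\big(\partial_i(\phi g^{ij}\partial_jw)-\phi w^5\big),$$
and it is estimated by~\eqref{pair} and~\eqref{w5}.

For~\eqref{mor}, the terms containing neither $\mathcal R$, $r$ nor a derivative of $\chi$ give
$$\int\chi\Big[\Big(-\frac32v^2+\frac12|\nabla w|^2+\frac12w^6\Big)+\big(v^2-|\nabla w|^2-w^6\big)\Big]+O(s).$$
Here the first group comes from $x\cdot\nabla w$ and the second from $w$, and $O(s)$ accounts for $g^{ij}-\delta^{ij}$ and $x\cdot\nabla g^{ij}$. This is the main term of~\eqref{mor}. The derivatives of $\chi$ are $O(1/s)$, and $\|w\|_{L^2(2s\leq|x|\leq3s)}\leq Cs\mathcal D^{1/6}$. So the terms containing them are $O(\mathcal D+\mathcal D^{2/3})=O(\mathcal D^{2/3})$. There remain
$$\la\mathcal R,\zeta\ra+\int\beta r\big(\dv(\chi vx)-\chi v\big),\qquad\zeta=\chi(x\cdot\nabla w+w).$$
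On the support of $\chi$ we have $|x|+\beta\leq Cs$ by~\eqref{van}, and $\|w\|_{L^2(|x|\leq3s)}\leq Cs$. Hence
$$\|\zeta\|+\|\beta\nabla\zeta\|+\|\beta\dv(\chi vx)\|+\|\beta\chi v\|\leq Cs\Lambda^{1/2},$$
and these terms are $O(s\Lambda)$.

To justify the computations on $[0,T']$, apply a mollifier $J_\eps$ in $x$ to~\eqref{loc}. The pair $(J_\eps w,J_\eps v)$ solves the same system with $r,h,G,f$ mollified, up to errors which tend to $0$ in $L^1H^1$ for the first equation and in $L^1L^2$ for the second. This follows from Lemma~\ref{comm}(3), from $W^{1,6/5}\subset L^2$ and from $w\in L^5([0,T'];L^{10})$. The same lemma gives $\beta J_\eps v\to\beta v$ and $\beta\nabla J_\eps w\to\beta\nabla w$ in $L^2H^1$. We can thus pass to the limit in the time integrated forms of~\eqref{locen} and~\eqref{mor}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{noncon}]
By~\eqref{locen}, $\int\phi e(t)$ has a limit as $t\to T$ whenever $\phi$ is independent of $t$. Taking cutoffs to small balls, we see that
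$$m:=\lim_{\varrho\to0}\limsup_{t\to T}\int_{|x|\leq\varrho}e(t)=\lim_{\varrho\to0}\liminf_{t\to T}\int_{|x|\leq\varrho}e(t).$$

\noindent$\bullet$ {\bf Claim 1: for every $c>1$, $\int_{|x|\leq cs}e(t)\to m$ as $t\to T$.}

The upper limit is at most $m$. For the lower limit, write $c=1+3\eps$. Let $\Psi$ be Lipschitz and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\leq t'<T$ put
$$\phi(t',x)=\Psi\Big(\frac{|x|-(1+\eps)(T-t')}{\eps s}\Big),\qquad s=T-t.$$
This function equals $1$ for $|x|\leq\eps s$ and vanishes for $|x|\geq cs$. By~\eqref{van}, for small $s$ we have $\partial_{t'}\phi+|\nabla\phi|_g\leq0$ and $\|\beta\nabla\phi\|_{L^\infty}\leq C_\eps$. So~\eqref{locen} gives
$$m\leq\liminf_{t'\to T}\int_{|x|\leq\eps s}e(t')\leq\int_{|x|\leq cs}e(t)+C_\eps\int_t^T\Lambda.$$
The claim follows. In particular the energy in $\{cs\leq|x|\leq3s\}$ tends to $0$ for $1<c<3$, and $\mathcal D\to0$.

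\smallskip
\noindent$\bullet$ {\bf Claim 2: $\int_{|x|\leq3s}w(t)^6\to0$ as $t\to T$.}

We have $\mathcal M=O(s)$. Integrating~\eqref{mor} from $t$ to $T$ and using Claim 1, we obtain
\begin{equation}\label{low}
\mathcal M(t)\geq ms+o(s).
\end{equation}
For an upper bound, let $\tilde w=\chi w$. Since $\mathcal D\to0$,
$$\mathcal M=\int v(x\cdot\nabla\tilde w+\tilde w)+o(s),\qquad\|\nabla\tilde w\|^2\leq\int_{|x|\leq3s}|\nabla w|^2+o(1).$$
In $\R^3$, an integration by parts in the radial variable gives
$$\big\||x|^{-1}(x\cdot\nabla\tilde w+\tilde w)\big\|=\big\||x|^{-1}x\cdot\nabla\tilde w\big\|\leq\|\nabla\tilde w\|.$$
Let $1<c<2$. By Claim 1, the region $|x|\geq cs$ contributes $o(s)$ to $\mathcal M$. Hence
$$\mathcal M(t)\leq cs\int_{|x|\leq3s}\frac12\big(v^2+|\nabla w|^2\big)+o(s)=cs\Big(m-\frac16\int_{|x|\leq3s}w^6\Big)+o(s).$$
Comparing with~\eqref{low}, we get $\limsup_{t\to T}\int_{|x|\leq3s}w^6\leq6m(1-1/c)$. Letting $c\to1$ proves the claim.

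\smallskip
The two claims give
$$\limsup_{t\to T}\int_{|x|\leq\varrho}w^6\leq6\Big(\limsup_{t\to T}\int_{|x|\leq\varrho}e-m\Big),$$
and the right side tends to $0$ with $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\eta>0$. By Proposition~\ref{noncon} and compactness, there are $t_0<T$ and finitely many smooth functions $\zeta_j$ on $M$, with $\sum\zeta_j^2=1$, such that $\|w(t)\|_{L^6(\operatorname{supp}\zeta_j)}\leq\eta$ for $t_0\leq t<T$. Put $w_K=(|w|-K)_+$. For these times,
$$\int w_K^6\leq\eta^4\sum_j\|\zeta_jw_K\|_{L^6}^2\leq C\eta^4\big(\|w\|_{H^1}^2+C_\eta\|w_K\|^2\big).$$
Since $\|w_K\|^2\leq K^{-4}\|w\|_{L^6}^6$, we can choose $K=K(\eta)$ so that $\|w_K(t)\|_{L^6}\leq C\eta^{2/3}$ on $[t_0,T)$.

For $t_0\leq t_1\leq t<T$, let $y(t)=\|w\|_{L^4([t_1,t];L^{12})}$. This is a finite continuous function of $t$, with $y(t_1)=0$. Apply Proposition~\ref{stri} with $F=-w^5+\beta f$. Using Corollary~\ref{apriori}, the inequality $|w|\leq K+w_K$ and~\eqref{interp}, we obtain
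$$y(t)\leq C+C\|w\|^5_{L^5([t_1,t];L^{10})}\leq C_0\big(1+K^5(T-t_1)+\eta^{2/3}y(t)^4\big),$$
with $C_0$ independent of $\eta,K,t_1,t$. Choose $\eta$ so that $\eta^{2/3}(3C_0)^4<1$, and then $t_1$ so that $K^5(T-t_1)\leq1$. By continuity, $y(t)<3C_0$ for all $t<T$.

Thus $w\in L^5([0,T);L^{10})$ by~\eqref{interp}. As $u-w\in X([0,T))$ by Corollary~\ref{apriori}, we get $u\in X([0,T))$. This contradicts~\eqref{blow}.
\end{proof}

\appendix
\section{Commutators with Lipschitz functions}

\begin{lemma}\label{comm}
Let $c\in W^{1,\infty}(\R^3)$.
\begin{enumerate}
\item If $\mu>0$ and $|\partial^\gamma m|\leq C_\gamma\mu^{-|\gamma|}$ for all $\gamma$, then $\|[m(D),c]\|_{\mathcal L(L^2)}\leq C\mu^{-1}\|\nabla c\|_{L^\infty}$.
\item If $|\partial^\gamma m|\leq C_\gamma\la\xi\ra^{1-|\gamma|}$ for all $\gamma$, then $\|[m(D),c]\|_{\mathcal L(L^2)}\leq C\|c\|_{W^{1,\infty}}$.
\item If $J_\eps$ is a standard mollifier and $f\in L^p$ with $1\leq p<\infty$, then $[J_\eps,c]f\to0$ in $W^{1,p}$.
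\end{enumerate}
The constants in (1) and (2) depend on finitely many $C_\gamma$. If $\sum_j\pm m_j$ satisfies the hypothesis of (1) or (2) uniformly in the signs, then the corresponding bound holds for $f\mapsto([m_j(D),c]f)_j$ from $L^2$ to $\ell^2L^2$.
\end{lemma}

\begin{proof}
Statement (2) is the Coifman-Meyer commutator theorem~\cite{CoMe}, see also~\cite[Section 3.6]{Ta}. Statement (3) is Friedrichs' lemma.

Statement (1) is a variant of the commutator bound in the appendix of~\cite{BuSu}. By scaling we take $\mu=1$. Let $\mathbf 1_n$ be the indicator function of the unit cube centred at $n\in\mathbb Z^3$. Multiplication by $m$ is bounded on $H^5$, so $\la x-n\ra^5m(D)\la x-n\ra^{-5}$ is bounded on $L^2$ uniformly in $n$. Hence $\|\mathbf 1_{n'}m(D)\mathbf 1_n\|\leq C\la n-n'\ra^{-5}$. Replacing $c$ by $c-c(n)$, we get
$$\|\mathbf 1_{n'}[m(D),c]\mathbf 1_n\|\leq C\la n-n'\ra^{-4}\|\nabla c\|_{L^\infty},$$
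and Schur's test gives (1). The last assertion follows by averaging over independent random signs.
\end{proof}

\end{document}
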